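\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\comod}{comod}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Cent}{Cent}
\DeclareMathOperator{\fp}{FPdim}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\zz}{\mathcal{Z}}
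\newcommand{\kk}{\Bbbk}
\newcommand{\un}{\mathbf{1}}
\newcommand{\ot}{\otimes}
\newcommand{\eps}{\varepsilon}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\KER}{\mathfrak{Ker}}
\newcommand{\vect}{\mathrm{Vec}}
\newcommand{\bra}[1]{\langle #1\rangle}

\title[Normal tensor functors]{On the structure of normal tensor functors and Clifford's theorem for finite tensor categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every normal dominant tensor functor $F:\C\to\D$ between finite tensor categories factors through a central product of $\D$ with the representation category of a Hopf algebra, and that the first factor is normal and dominant with kernel $\Rep\Gamma$, for a finite group scheme $\Gamma$. We deduce Clifford's theorem for $F$. The composition factors of the image of a simple object form one orbit of $\Gamma(\kk)$, they have the same dimension and the same multiplicity, and in characteristic zero the image is semisimple. In particular, in characteristic zero, a simple module over any finite dimensional Hopf algebra is semisimple over every normal Hopf subalgebra. We also give criteria for an exact sequence to split or to come from an equivariantization. Finally, we prove that in an exact factorization of a finite tensor category, the adjoint subcategories of the two factors generate their Deligne product.
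\end{abstract}
\maketitle

\section*{Introduction}

In this paper we describe the structure of normal tensor functors between finite tensor categories, and we use this description to prove Clifford's theorem for them. Normal tensor functors were defined in \cite{BN}. The model is the functor of restriction to a normal subgroup, or to a normal Hopf subalgebra.

\medbreak
For fusion categories, Brugui\`eres and Burciu proved that the images of two simple objects under a normal functor $F:\C\to\D$ either have no common factor or are colinear in the Grothendieck ring. They proved the same for the right adjoint $R$ when $F$ is dominant \cite[Theorem 4.4]{BB}. This is weaker than Clifford's theorem for groups in three respects: no group permutes the factors of $F(X)$, these factors are not shown to have equal dimensions or multiplicities, and the categories are assumed to be semisimple.

Theorem \ref{clifford} settles all three points. For arbitrary finite tensor categories, the composition factors of the image of a simple object $X$ form a single orbit of a finite group. They have the same dimension, the same multiplicity, and isomorphic images under $R$. Moreover, \emph{in characteristic zero $F(X)$ is semisimple}. For a normal Hopf subalgebra $K$ of a finite dimensional Hopf algebra $E$, the last statement means that the Jacobson radicals satisfy $J(K)\subset J(E)$. To our knowledge this is new. General results on the stability of the radical under a Hopf algebra action, such as those of \cite{Li,Ch}, require an involutory antipode or a trace condition, and stability fails for module algebras over Sweedler's Hopf algebra. When $E/K^+E$ is a group algebra, one is in the classical setting of strongly graded algebras; see for instance \cite{Bu}.

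\medbreak
The group comes from our main structural result, Theorem \ref{main}. Let $F$ be normal and dominant, and let $\Gamma$ be the spectrum of the Hopf center of its induced Hopf algebra. We construct a Hopf algebra $M$ and an exact sequence
$$\Rep\Gamma\longrightarrow\C\longrightarrow\D\boxtimes_Z\Rep M,$$
whose last term is an analogue of a central product of groups, in such a way that $F$ is recovered by forgetting the action of $M$. The closest earlier work is that of Natale \cite{N}, who treated, in characteristic zero, the exact sequences whose induced Hopf algebra is commutative or cocommutative. Our theorem reduces every exact sequence to the commutative case. As in \cite{N}, we start from the half-braiding of the induced algebra of $F$. There it produces a grading by a group, and here its matrix coefficients produce $M$. One consequence is that an exact sequence splits whenever $\D$ and the induced Hopf algebra have trivial Hopf centers.

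\medbreak
The same method applies to exact factorizations $\B=\C\bullet\D$, which are Morita dual to exact sequences with respect to a module category \cite{G,BG}. In the fusion case, their Grothendieck rings were described by M\"uller, Pe\~na Pollastri and Plavnik \cite{MPP}. Etingof, Nikshych and Ostrik \cite{ENO} recently showed that $\B\simeq\C\boxtimes\D$ when the fusion categories $\C$ and $\D$ have trivial universal gradings, so that one reaches a Deligne product by passing repeatedly to adjoint subcategories. We prove that a single step always suffices, and that semisimplicity is not needed (Theorem \ref{factor}). For fusion categories in characteristic zero, the orbit statement of Theorem \ref{clifford} and Assertion (3) of Theorem \ref{split} can also be extracted from \cite{MPP} and \cite{ENO}, using \cite{G}. Our proofs are independent of these papers.

\medbreak
Section \ref{prelim} collects the background material. In Section \ref{centralizer} we attach a Hopf algebra to any tensor functor, and we define central products. The factorization theorem is proved in Section \ref{structure}, and Clifford's theorem in Section \ref{images}. Section \ref{splitting} deals with split sequences and equivariantizations, and Section \ref{exfac} with exact factorizations.

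\section{Preliminaries}\label{prelim}

We work over an algebraically closed field $\kk$ of arbitrary characteristic. Hopf algebras, modules and comodules are finite dimensional.

\subsection{Finite tensor categories}
Our general reference is \cite{EGNO}. All tensor categories are finite, and we omit associativity and unit constraints. A \emph{tensor subcategory} is a full subcategory containing $\un$ and closed under direct sums, subquotients, tensor products and duals. The one generated by an object $X$ is $\bra{X}$. We write $\Lambda_\C$ for the set of isomorphism classes of simple objects of $\C$, $[X]$ for the class of $X$ in the Grothendieck ring, and $\zz(\C)$ for the Drinfeld center. Direct sums of copies of $\un$ are called \emph{trivial}, and are identified with vector spaces.

The tensor product $\C^{\boxtimes n}\to\C$ is exact and kills no simple object, so it is faithful. In other words, the maps
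\begin{equation}\label{inj}
\bigotimes_{i=1}^n\Hom(X_i,X_i')\longrightarrow\Hom(X_1\ot\dots\ot X_n,\;X'_1\ot\dots\ot X'_n)
\end{equation}
are injective. A tensor subcategory of $\C$ with the same Frobenius-Perron dimension as $\C$ is equal to $\C$ \cite[Proposition 6.3.3]{EGNO}.

\subsection{Dominant tensor functors}
A \emph{tensor functor} $F:\C\to\D$ is an exact $\kk$-linear strong monoidal functor. It is faithful and preserves Frobenius-Perron dimensions. Its \emph{dominant image} is the tensor subcategory formed by the subquotients of the objects $F(X)$, and $F$ is \emph{dominant} if this is all of $\D$. We denote by $R$ the right adjoint of $F$, by $A=R(\un)$ the \emph{induced algebra}, and by $\eps:F(A)\to\un$ the counit of the adjunction. The product $m$ of $A$ is determined by $\eps F(m)=\eps\ot\eps$.

\begin{proposition}[{\cite[Theorem 6.1.16, Lemma 6.2.4]{EGNO}, \cite[Section 6]{BN}, \cite[Section 2]{N}}]\label{dom}
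Let $F:\C\to\D$ be a dominant tensor functor.
\begin{enumerate}
\item Every object of $\D$ is a quotient of some $F(X)$ and a subobject of some $F(X')$.
\item The functor $R$ is exact, and $\fp R(Y)=\frac{\fp\C}{\fp\D}\fp Y$.
\item The morphisms $A\ot X\to RF(X)\leftarrow X\ot A$ adjoint to $\eps\ot\id$ and $\id\ot\eps$ are isomorphisms.
\item The functor $R$ lifts to an equivalence of left $\C$-module categories from $\D$ to the category $\C_A$ of right $A$-modules, which sends $F(X)$ to the free module $X\ot A$.
\end{enumerate}
\end{proposition}

By Assertion (3) we have bijections
\begin{equation}\label{adj}
\Hom_\C(X,X'\ot A)\longrightarrow\Hom_\D(FX,FX'),\qquad u\mapsto(\id\ot\eps)F(u).
\end{equation}
Hence there is a unique $\sigma_X:A\ot X\to X\ot A$ such that $(\id\ot\eps)F(\sigma_X)=\eps\ot\id$. It is a half-braiding, that is, a natural isomorphism satisfying $\sigma_{X\ot X'}=(\id\ot\sigma_{X'})(\sigma_X\ot\id)$.

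\subsection{Normal tensor functors and exact sequences}\label{prelim-normal}
The \emph{kernel} $\KER_F$ consists of the objects with trivial image. The restriction of $F$ is a fiber functor $\omega:\KER_F\to\vect$. Thus $\KER_F=\comod H=\Rep Q$, where $Q=\End(\omega)$, and $H=Q^*$ is the \emph{induced Hopf algebra}. We use Sweedler's notation, and $Q$ acts on a right $H$-comodule by $q\cdot x=x_0\bra{q,x_1}$.

The functor $F$ is \emph{normal} if every object $X$ has a subobject $X_0$ such that $F(X_0)$ is the largest trivial subobject of $F(X)$. Equivalently, $A\in\KER_F$ \cite[Proposition 3.5]{BN}. If $F$ is normal and dominant, $\KER_F\to\C\to\D$ is called an \emph{exact sequence}.

In that case $A$ represents the functor $X\mapsto\omega(X)^*$ on $\KER_F$. So $A$ is the algebra $H$ with its regular coaction, and $\eps$ is the counit of $H$. In particular $\fp\C=\dim H\cdot\fp\D$. For $X\in\KER_F$ the half-braiding is given by
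\begin{equation}\label{sigma}
\sigma_X(h\ot x)=x_0\ot S(x_1)\,h\,x_2,
\end{equation}
since this map is colinear and satisfies the equation defining $\sigma_X$.

\subsection{The Hopf center of a Hopf algebra}\label{prelim-hopf}
Let $H$ be a Hopf algebra and $Q=H^*$. Any subbialgebra $B$ of $Q$ is a Hopf subalgebra, and $Q$ is free over $B$ on both sides \cite{NZ}. Therefore the space of invariants $H^B=(Q/QB^+)^*$ satisfies
\begin{equation}\label{nz}
\dim H=\dim H^B\cdot\dim B.
\end{equation}

The \emph{Hopf center} of $H$ is the largest Hopf subalgebra $O$ contained in the center $\Cent(H)$ \cite{A}. Then $\Gamma=\Spec O$ is a finite group scheme, and $\comod O=\Rep\Gamma$. It is reduced, that is, an ordinary finite group, if the characteristic of $\kk$ is zero or does not divide $\dim H$.

Let $Q_\ad\subset Q$ be the subalgebra generated by the elements
$$c(h,q)=\bra{q_2,h}\,S(q_1)q_3,\qquad h\in H,\ q\in Q.$$
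They are the matrix coefficients of the adjoint coaction of $Q$, so $Q_\ad$ is a Hopf subalgebra. The next lemma is essentially known (see \cite{CK}), and we prove it in the form that we need.

\begin{lemma}\label{cocenter}
For $X\in\Rep Q$ we have $X^{Q_\ad}=\{x\in X\mid x_0\ot x_1\in X\ot O\}$. In particular $X^{Q_\ad}$ is a $Q$-submodule, and $\dim H=\dim O\cdot\dim Q_\ad$.
\end{lemma}

\begin{proof}
We have $\eps(c(h,q))=\bra{q,h}$ and
\begin{equation}\label{coef}
c(h,q)\cdot x=x_0\,\bra{q,S(x_1)hx_2}.
\end{equation}
So $x$ is invariant if and only if $x_0\ot S(x_1)hx_2=x\ot h$ for all $h$. After applying the bijection $y\ot h'\mapsto y_0\ot y_1h'$, this reads $x_0\ot hx_1=x_0\ot x_1h$. Thus $x$ is invariant if and only if $x_0\ot x_1\in X\ot\Cent(H)$.

In particular $O'=H^{Q_\ad}=\Delta^{-1}(H\ot\Cent(H))$ is a central subalgebra containing $O$. By coassociativity, an invariant vector $x$ satisfies $x_0\ot x_1\in X\ot O'$. For $X=H$ this gives $\Delta(O')\subset H\ot O'$.

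It remains to see that $O'=O$. The elements of $\Delta(O')$ commute with $\Delta(H)$ and with $1\ot H$, which together generate $H\ot H$. So $\Delta(O')\subset\Cent(H)\ot\Cent(H)$. For $x\in O'$ we get $x_1\ot x_2\ot x_3\in H\ot\Cent(H)\ot H$, that is, $\Delta(x)\in O'\ot H$. Hence $O'$ is a central subbialgebra, and $O'=O$. The dimension formula is \eqref{nz}.
\end{proof}

\section{The Hopf centralizer of a tensor functor}\label{centralizer}

\subsection{A Hopf algebra of natural endomorphisms}
Let $F:\C\to\D$ be a tensor functor and let $P$ be a projective generator of $\C$. The algebra $\End(F)$ of natural endomorphisms of $F$ embeds in $\End(FP)$. By \eqref{inj}, an element $t\in\End(F)^{\ot n}$ is determined by the endomorphisms $t_{X_1,\dots,X_n}$ that it induces on the objects $FX_1\ot\dots\ot FX_n$.

We identify $F(X\ot X')$ with $FX\ot FX'$. A subspace $V\subset\End(F)$ will be called \emph{multiplicative} if for each $a\in V$ there is an element $\Delta(a)\in V\ot V$, necessarily unique, such that
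$$a_{X\ot X'}=\Delta(a)_{X,X'}\qquad\text{for all }X,X'\in\C.$$
The \emph{Hopf centralizer} $M(F)$ is the sum of all multiplicative subspaces.

\begin{lemma}\label{hopf}
The space $M(F)$ is a Hopf algebra, with coproduct $\Delta$ and counit $\eps(a)=a_\un$. Its antipode satisfies $(S(a)_X)^*=a_{X^*}$.
\end{lemma}

\begin{proof}
The subspace $\kk\id$ is multiplicative, and so are sums and products of multiplicative subspaces. Hence $M(F)$ is a multiplicative subalgebra. The bialgebra axioms follow by evaluating on objects.

Define $S(a)\in\End(F)$ by $(S(a)_X)^*=a_{X^*}$. Naturality of $a$ with respect to the evaluation $X^*\ot X\to\un$ gives $S(a_1)a_2=\eps(a)\id$. So $S$ is a left inverse, hence the inverse, of the inclusion $\iota$ in the finite dimensional convolution algebra $\Hom_\kk(M(F),\End(F))$. It is therefore a polynomial in $\iota$, and it takes its values in $M(F)$.
\end{proof}

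We call $Z_\D=M(\id_\D)$ the \emph{Hopf center} of $\D$. It is commutative, so $U_\D=\Spec Z_\D$ is a finite group scheme. The objects $Y$ such that $z_Y=\eps(z)\id_Y$ for all $z\in Z_\D$ form a tensor subcategory, denoted by $\D_\ad$.

\begin{remark}
Assume that $U_\D$ is reduced, as is the case in characteristic zero or when $\D$ is a fusion category. The primitive idempotents of $Z_\D$ then define a faithful grading $\D=\bigoplus_{u\in U_\D}\D_u$. Conversely, the projectors of any grading span a multiplicative subspace. So $U_\D$ is the universal grading group, and $\D_\ad$ is the usual adjoint subcategory \cite[Section 4.14]{EGNO}. If $U_\D$ is not reduced, our $\D_\ad$ is smaller than the usual one.
\end{remark}

\begin{example}\label{hopfex}
Let $F:\Rep E\to\Rep K$ be the restriction to a Hopf subalgebra. Then $\End(F)$ is the centralizer of $K$ in $E$, and $M(F)$ is the largest Hopf subalgebra of $E$ commuting with $K$. The Hopf center of $\Rep K$ is that of $K$.
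\end{example}

\begin{lemma}\label{center}
Let $F:\C\to\D$ be dominant. The map $z\mapsto(z_{FX})_X$ identifies $\End(\id_\D)$ with the central subalgebra of $\End(F)$ formed by the elements $a$ such that
\begin{equation}\label{allmor}
f\,a_X=a_{X'}\,f\qquad\text{for all }X,X'\in\C\text{ and }f\in\Hom_\D(FX,FX').
\end{equation}
Moreover $Z_\D=M(F)\cap\End(\id_\D)$.
\end{lemma}

\begin{proof}
For each $Y\in\D$ choose an epimorphism $p:FX_0\to Y$ and a monomorphism $i:Y\to FX_1$. The existence of $p$ shows that the map is injective. Let $a$ satisfy \eqref{allmor}. Since $a_{X_1}ip=ip\,a_{X_0}$, there is a unique $z_Y\in\End(Y)$ with $z_Yp=p\,a_{X_0}$ and $i z_Y=a_{X_1}i$. For $g:Y\to Y'$, applying \eqref{allmor} to $i'gp$ gives $i'gz_Yp=i'z_{Y'}gp$. So $z$ is natural and independent of the choices, and $z_{FX}=a_X$.

Clearly $Z_\D$ is a Hopf subalgebra of $M(F)$. Conversely, let $a$ belong to $V=M(F)\cap\End(\id_\D)$. Write $\Delta(a)=\sum a'_j\ot a''_j$, where both families are linearly independent in $M(F)$. Applying \eqref{allmor} to $f\ot\id_{FP}$, we find
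$$\sum_j\bigl(f\,(a'_j)_X-(a'_j)_{X'}\,f\bigr)\ot(a''_j)_P=0.$$
By \eqref{inj}, each $a'_j$ lies in $V$. By symmetry, so does each $a''_j$. The identity $a_{Y\ot Y'}=\sum(a'_j)_Y\ot(a''_j)_{Y'}$ holds when $Y$ and $Y'$ are in the image of $F$, and it passes to quotients. So $V$ is multiplicative for the functor $\id_\D$, and $V\subset Z_\D$.
\end{proof}

\subsection{Central products}
Put $Z=Z_\D$, and let $M$ be a Hopf algebra containing $Z$ as a central Hopf subalgebra. The objects of $\D\boxtimes\Rep M$ are the pairs $(Y,\lambda)$, where $Y\in\D$ and $\lambda:M\to\End(Y)$ is an algebra morphism. The \emph{central product}
$$\E=\D\boxtimes_Z\Rep M$$
is the full subcategory of pairs such that $\lambda(z)=z_Y$ for all $z\in Z$. It is a tensor subcategory, by the naturality of $z$ and by Lemma \ref{hopf}. When $U_\D$ is reduced, $\Rep M$ is graded by $U_\D$ and
$$\E=\bigoplus_{u\in U_\D}\D_u\boxtimes(\Rep M)_u.$$
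We denote by $\Psi:\E\to\D$ the tensor functor $(Y,\lambda)\mapsto Y$.

Let $Y\in\Lambda_\D$. The algebra $Z$ acts on $Y$ by a character $\chi_Y$, and we set $M_Y=M/(\ker\chi_Y)M$. Let $\E_Y$ be the full subcategory of the objects $N$ such that $\Psi(N)$ is a direct sum of copies of $Y$. The functor $W\mapsto Y\boxtimes W$ is an equivalence from $M_Y$-modules to $\E_Y$. Simple objects of a Deligne product are products of simple objects, so each simple object of $\E$ lies in exactly one $\E_Y$.

\begin{lemma}\label{product}
For $Y\in\Lambda_\D$ we have $\dim M_Y=\dim M/\dim Z$, and the right adjoint of $\Psi$ sends $Y$ to $Y\boxtimes M_Y^*$. Moreover $\Psi$ is dominant, and
$$\fp\E=\fp\D\cdot\dim M/\dim Z.$$
\end{lemma}

\begin{proof}
The first assertion holds because $M$ is free over $Z$. For the same reason, any $Y'\in\D$ is a direct summand of $\Psi(M\ot_ZY')$, so $\Psi$ is dominant.

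Let $N=(Y',\lambda)\in\E$. The space $\Hom_\D(Y',Y)$ is a right $M_Y$-module, since $f\lambda(z)=fz_{Y'}=\chi_Y(z)f$. A morphism $N\to Y\boxtimes M_Y^*$ is the same as a map of right $M$-modules $M_Y\to\Hom_\D(Y',Y)$, that is, an element of $\Hom_\D(Y',Y)$. This describes the right adjoint. The last formula is Proposition \ref{dom}(2) for $Y=\un$.
\end{proof}

\section{The structure of normal tensor functors}\label{structure}

In this section and the next two, $F:\C\to\D$ is a normal dominant tensor functor between finite tensor categories. Dominance is no restriction, as $\D$ may be replaced by the dominant image. We denote by $H$ the induced Hopf algebra of $F$, we define $Q$, $Q_\ad$, $O$ and $\Gamma$ as in Section \ref{prelim-hopf}, and we put $Z=Z_\D$.

\begin{theorem}\label{main}
There is a Hopf subalgebra $M$ of $M(F)$, containing $Z$ as a central Hopf subalgebra, with the following properties.
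\begin{enumerate}
\item Restriction to $\KER_F$ induces an isomorphism of Hopf algebras $M/Z^+M\simeq Q_\ad$.
\item The tensor functor
$$\Phi:\C\longrightarrow\D\boxtimes_Z\Rep M,\qquad X\mapsto(F(X),\,a\mapsto a_X),$$
is normal and dominant, with induced Hopf algebra $O$.
\end{enumerate}
Thus $F=\Psi\Phi$, and there is an exact sequence
$$\Rep\Gamma\longrightarrow\C\stackrel{\Phi}{\longrightarrow}\D\boxtimes_Z\Rep M.$$
\end{theorem}

\begin{proof}
We first construct $M$. Let $(h_i)$ be a basis of $H$, with dual basis $(q_i)$. Since $F$ is normal, $F(A)$ is the trivial object $H$. So $F(\sigma_X):H\ot FX\to FX\ot H$ is a matrix of endomorphisms of $FX$, with entries
$$(a_{ij})_X=(\id\ot q_i)\,F(\sigma_X)\,(h_j\ot\id).$$
They are natural in $X$, and the half-braiding axiom reads
$$(a_{ij})_{X\ot X'}=\sum_l(a_{lj})_X\ot(a_{il})_{X'}.$$
So the $a_{ij}$ span a multiplicative subspace of $\End(F)$. Let $M$ be the subalgebra generated by $Z$ and the $a_{ij}$. It is a subbialgebra of $M(F)$, hence a Hopf subalgebra, and $Z$ is central in it by Lemma \ref{center}.

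\medbreak
Assertion (1). Restriction to $\KER_F$ is a morphism of Hopf algebras $\pi:M\to\End(\omega)=Q$. An element $z\in Z$ acts on trivial objects by the scalar $\eps(z)$, so $\pi(z)=\eps(z)1$. Comparing \eqref{sigma} with \eqref{coef}, we see that
\begin{equation}\label{pia}
\pi(a_{ij})=c(h_j,q_i).
\end{equation}
Therefore $\pi$ induces a surjection $M/Z^+M\to Q_\ad$.

We claim that the space $M^{\mathrm{co}\,\pi}=\{a\in M\mid a_1\ot\pi(a_2)=a\ot1\}$ is equal to $Z$. It clearly contains $Z$. Let $a\in M^{\mathrm{co}\,\pi}$. Since $A\in\KER_F$, we have $a_{X'\ot A}=a_{X'}\ot\id_H$ for all $X'$. By \eqref{adj}, any morphism $f:FX\to FX'$ can be written $f=(\id\ot\eps)F(u)$, with $u:X\to X'\ot A$. Then
$$f\,a_X=(\id\ot\eps)\,a_{X'\ot A}\,F(u)=a_{X'}\,f.$$
By Lemma \ref{center}, $a\in Z$, which proves the claim.

Now $M^{\mathrm{co}\,\pi}$ is the space of invariants in $M$ of the Hopf subalgebra $(Q_\ad)^*\subset M^*$. So \eqref{nz} gives
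\begin{equation}\label{dimM}
\dim M=\dim Z\cdot\dim Q_\ad.
\end{equation}
Since $M$ is free over $Z$, it follows that $\dim M/Z^+M=\dim Q_\ad$. This proves Assertion (1).

\medbreak
Assertion (2). Put $\E=\D\boxtimes_Z\Rep M$. The functor $\Phi$ is exact and takes its values in $\E$. The monoidal structure of $F$ is $M$-linear by the definition of $\Delta$, so $\Phi$ is a tensor functor.

Let $X\in\C$, and let $X_0\subset X$ be such that $F(X_0)$ is the largest trivial subobject of $F(X)$. Every trivial subobject of $\Phi(X)$ is contained in $\Phi(X_0)$, and $M$ acts on $F(X_0)$ through $\pi$. So the largest trivial subobject of $\Phi(X)$ is the space $X_0^{Q_\ad}$. By Lemma \ref{cocenter}, this is a subobject of $X_0$ in $\KER_F$. Hence $\Phi$ is normal. The same lemma shows that $\KER_\Phi=\comod O$, with the forgetful functor as fiber functor.

Let $\E'\subset\E$ be the dominant image of $\Phi$. The functor $\C\to\E'$ is normal and dominant, with induced Hopf algebra $O$. Using Section \ref{prelim-normal}, Lemma \ref{cocenter}, formula \eqref{dimM} and Lemma \ref{product}, we get
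$$\fp\E'=\frac{\fp\C}{\dim O}=\frac{\dim H}{\dim O}\,\fp\D=\frac{\dim M}{\dim Z}\,\fp\D=\fp\E.$$
So $\E'=\E$, and $\Phi$ is dominant.
\end{proof}

\begin{example}
Let $N$ be a normal subgroup of a finite group $G$, with center $Z(N)$, and let $F:\vect_G\to\vect_{G/N}$ be the projection. Then $H=\kk N$, $O=\kk Z(N)$, $Z=\kk^{G/N}$ and $M=\kk^{G/Z(N)}$. The factorization is $\vect_G\to\vect_{G/Z(N)}\to\vect_{G/N}$.
\end{example}

In characteristic zero, Natale proved the following \cite[Theorem 1.1]{N}. Given an exact sequence $\Rep\Gamma\to\C\to\E$ with induced Hopf algebra $\kk^\Gamma$, there are a matched pair of finite groups $(\Gamma,\Gamma')$ and a crossed action of it on $\E$, such that $\C\to\E$ is equivalent to the forgetful functor of the crossed extension $\E^{(\Gamma,\Gamma')}$. Together with Theorem \ref{main}, this gives:

\begin{corollary}
In characteristic zero, every normal dominant tensor functor $F:\C\to\D$ is equivalent to a forgetful functor
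$$\Bigl(\,\bigoplus_{u\in U_\D}\D_u\boxtimes(\Rep M)_u\Bigr)^{(\Gamma,\Gamma')}\longrightarrow\D,$$
where $M$ is a central extension of $Q_\ad$ by $\kk^{U_\D}$.
\end{corollary}

\section{Images of simple objects under a normal tensor functor}\label{images}

Let $G=\Gamma(\kk)$ be the finite group of algebra morphisms $O\to\kk$. For $X\in\Lambda_\C$, let $X^F\subset\Lambda_\D$ be the set of composition factors of $F(X)$.

\begin{theorem}\label{clifford}
There is an action of $G$ on the set $\Lambda_\D$ with the following properties.
\begin{enumerate}
\item For $Y\in\Lambda_\D$ and $g\in G$, we have $\fp(gY)=\fp(Y)$ and $R(gY)\simeq R(Y)$.
\item For $X\in\Lambda_\C$, the set $X^F$ is a $G$-orbit, and there is an integer $e_X\ge1$ such that
$$[F(X)]=e_X\sum_{Y\in X^F}[Y].$$
\item If $\Gamma$ is reduced, in particular if $\kk$ has characteristic zero, then for $X\in\Lambda_\C$ the object $F(X)$ is semisimple:
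$$F(X)\simeq\bigoplus_{Y\in X^F}Y^{\oplus e_X}.$$
\item For $X,X'\in\Lambda_\C$, we have $X^F=X'^F$ if and only if $X'$ is a composition factor of $V\ot X$ for some $V\in\KER_F$. The same holds with $X\ot V$.
\end{enumerate}
\end{theorem}

\begin{remark}
For fusion categories, the classes of the relation $\approx_F$ of \cite{BB} are therefore the $G$-orbits. The colinearity statements of \cite[Theorem 4.4]{BB} follow from Assertions (1) and (2), and for $R$ colinearity becomes equality. The fusion categories of \cite{BB} are defined over any field, but their simple objects are scalar. Extending scalars thus changes neither simple objects nor multiplicities, so that case is covered too.
\end{remark}

\begin{proof}
We use the factorization $F=\Psi\Phi$ through $\E=\D\boxtimes_Z\Rep M$. Let $R'$ be the right adjoint of $\Phi$. The induced algebra $A'=R'(\un)$ is $O$ with its regular coaction. By Proposition \ref{dom}(4) we may identify $\E$ with $\C_{A'}$, so that $\Phi(X)=X\ot A'$ and $R'$ is the forgetful functor.

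We let $G$ act on $\E$ as is usual for de-equivariantizations (compare \cite{N}). For $g\in G$, the map $\tau_g(a)=g(a_1)a_2$ is an algebra automorphism of $A'$ in $\C$, and $\tau_h\tau_g=\tau_{gh}$. If $N$ is an $A'$-module with action $\mu$, let $gN$ be the same object with action $\mu(\id\ot\tau_g)$. This is an action of $G$ on $\E$ by $\kk$-linear automorphisms, which need not be monoidal. We have
\begin{equation}\label{twist}
R'(gN)=R'(N),\qquad g(\Phi X\ot N)\simeq\Phi X\ot gN,\qquad g\,\Phi X\simeq\Phi X,
\end{equation}
where the last isomorphism comes from $\id_X\ot\tau_g$. The first equality and Proposition \ref{dom}(2) give $\fp(gN)=\fp(N)$. We need two lemmas.

\begin{lemma}\label{orbit}
Let $X\in\Lambda_\C$ and let $N$ be a simple quotient of $\Phi(X)$. Then $[\Phi(X)]$ is a rational multiple of $\sum_{g\in G}[gN]$. If $\Gamma$ is reduced, then $\Phi(X)$ is semisimple.
\end{lemma}

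\begin{proof}
Let $V$ be an $O$-module, regarded as a trivial object of $\C$. Since $O$ is commutative, $T(V)=A'\ot V$ is an $A'$-bimodule in $\comod O$ for the actions
$$b\cdot(a\ot v)\cdot c=bac_2\ot vc_1.$$
The map $a\ot b\mapsto ab_2\ot b_1$ is an isomorphism of bimodules $A'\ot A'\to T(O)$, with inverse $a\ot b\mapsto aS(b_2)\ot b_1$.

Consider the functor $V\mapsto N\ot_{A'}T(V)$ from $O$-modules to $\E$. It is exact, because the underlying object of its value at $V$ is $R'(N)\ot V$. It sends $O$ to $R'(N)\ot A'=\Phi R'(N)$, and it sends the simple module given by $g\in G$ to $gN$. So all composition factors of $\Phi R'(N)$ are of the form $gN$. If $\Gamma$ is reduced, then $O$ is a semisimple $O$-module, and $\Phi R'(N)$ is semisimple.

By adjunction the simple object $X$ embeds in $R'(N)$, so $\Phi(X)$ embeds in $\Phi R'(N)$. Finally, all the $gN$ have the same multiplicity in $\Phi(X)$, because $g\,\Phi X\simeq\Phi X$.
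\end{proof}

\begin{lemma}\label{block}
Let $Y\in\Lambda_\D$ and let $N$ be a nonzero object of $\E_Y$. The objects of $\E_Y$ are exactly the subquotients of the objects $\Phi(V)\ot N$, for $V\in\KER_F$.
\end{lemma}

\begin{proof}
These subquotients lie in $\E_Y$, since $F(V)$ is trivial. Conversely, write $N=Y\boxtimes W$ and let $W'$ be an $M_Y$-module. The algebra $Z$ acts on $W'\ot W^*$ by the character $z\mapsto\chi_Y(z_1)\chi_Y(Sz_2)=\eps(z)$. By Theorem \ref{main}(1), $W'\ot W^*$ is a $Q_\ad$-module. As $Q$ is free over $Q_\ad$, it is a quotient of the restriction of some $V\in\Rep Q$. Now $W'$ is a quotient of $W'\ot W^*\ot W$, so $Y\boxtimes W'$ is a quotient of $Y\boxtimes(V\ot W)=\Phi(V)\ot N$.
\end{proof}

We can now define the action on $\Lambda_\D$. Let $Y\in\Lambda_\D$ and $g\in G$. Choose a simple object $N\in\E_Y$. Then $gN$ lies in a unique $\E_{Y'}$. By Lemma \ref{block} and \eqref{twist}, $g$ maps $\E_Y$ onto $\E_{Y'}$. So $G$ permutes the subcategories $\E_Y$, and we set $gY=Y'$.

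\medbreak
Assertion (1). There is an equivalence $\gamma$ from $M_Y$-modules to $M_{gY}$-modules such that $g(Y\boxtimes W)\simeq gY\boxtimes\gamma(W)$. Since $g$ preserves Frobenius-Perron dimensions in $\E$, we have
$$\dim\gamma(W)=t\dim W\quad\text{for all }W,\qquad\text{where }t=\frac{\fp(Y)}{\fp(gY)}.$$
On the other hand, $M_Y^*\simeq\bigoplus_W I_W^{\oplus\dim W}$, where $W$ runs over the simple $M_Y$-modules and $I_W$ is the injective envelope of $W$. Hence $\dim M_Y=\sum_W\dim W\dim I_W$, and similarly for $M_{gY}$. An equivalence preserves simple modules and injective envelopes, so $\dim M_{gY}=t^2\dim M_Y$. By Lemma \ref{product}, $t=1$.

Thus $\fp(gY)=\fp(Y)$, and $\gamma$ preserves dimensions. It follows that $\gamma(M_Y^*)\simeq M_{gY}^*$. By Lemma \ref{product} and \eqref{twist},
$$R(gY)\simeq R'(gY\boxtimes M_{gY}^*)\simeq R'(g(Y\boxtimes M_Y^*))=R'(Y\boxtimes M_Y^*)\simeq R(Y).$$

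\medbreak
Assertions (2) and (3). Let $N=Y\boxtimes W$ be a simple quotient of $\Phi(X)$. We have just seen that $\Psi(gN)\simeq(gY)^{\oplus\dim W}$ for all $g$. By Lemma \ref{orbit}, $[F(X)]$ is a rational multiple of $\sum_g[gY]$, which is Assertion (2). Assertion (3) follows from the same lemma, since $\Psi$ sends simple objects to semisimple ones.

\medbreak
Assertion (4). If $X'$ is a composition factor of $V\ot X$ or of $X\ot V$, then $F(X')$ is a subquotient of a direct sum of copies of $F(X)$. So $X'^F\subset X^F$, and the two orbits are equal. Conversely, assume $X^F=X'^F$, and let $Y$ be a simple quotient of $F(X')$. Then $X'$ embeds in $R(Y)$, and $Y$ is a subquotient of $F(X)$. As $R$ is exact, $X'$ is a composition factor of $RF(X)\simeq A\ot X\simeq X\ot A$, and $A\in\KER_F$.
\end{proof}

\begin{corollary}\label{hopfclifford}
Let $K$ be a normal Hopf subalgebra of a finite dimensional Hopf algebra $E$, and let $Q=E/K^+E$. Assume that the characteristic of $\kk$ is zero or does not divide $\dim Q$. Then the restriction to $K$ of any simple $E$-module has the form
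$$(Y_1\oplus\dots\oplus Y_r)^{\oplus e},$$
where the $Y_i$ are pairwise non-isomorphic simple modules of the same dimension, and $r$ divides the dimension of the Hopf center of $Q^*$. Moreover $J(K)=K\cap J(E)$.
\end{corollary}

\begin{proof}
The restriction functor is normal and dominant, with induced Hopf algebra $Q^*$ \cite{BN}. Here $\Gamma$ is reduced, so $|G|=\dim O$ and Theorem \ref{clifford} gives the first statement. In particular $J(K)$ annihilates every simple $E$-module, so $J(K)\subset J(E)$. Conversely, $K\cap J(E)$ is a nilpotent ideal of $K$.
\end{proof}

\begin{example}
The hypothesis on $\Gamma$ in Assertion (3) cannot be dropped. In characteristic $p$, let $\mathfrak g$ be the Heisenberg Lie algebra, with $[x,y]=z$ central, $x^{[p]}=y^{[p]}=0$ and $z^{[p]}=z$. Let $\mathfrak n$ be the ideal spanned by $y$ and $z$. The restricted enveloping algebra $u(\mathfrak n)$ is normal in $u(\mathfrak g)$, and $\Gamma=\alpha_p$. The space $\kk[t]/(t^p)$, with $x=d/dt$, $y=t$ and $z=1$, is a simple $u(\mathfrak g)$-module. It is not semisimple over the commutative algebra $u(\mathfrak n)$, since $y$ acts by a nonzero nilpotent operator.
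\end{example}

\section{Split exact sequences and equivariantizations}\label{splitting}

We now consider what happens when one of the Hopf centers $O$ and $Z$ is trivial. An exact sequence with induced algebra $A'$ and half-braiding $\sigma'$ is called \emph{central} if the forgetful functor $\zz(\C)\to\C$ restricts to an equivalence $\bra{(A',\sigma')}\to\bra{A'}$. By \cite[Theorem 3.6]{BN2}, a central exact sequence of finite tensor categories is an equivariantization, for a tensor action of the spectrum of its induced Hopf algebra.

\begin{theorem}\label{split}
\begin{enumerate}
\item If $O=\kk$, then $\C\simeq\D\boxtimes_Z\Rep M$, where $M$ is a central extension of $Q$ by $Z$.
\item If $Z=\kk$, then $\C\simeq(\D\boxtimes\Rep Q_\ad)^\Gamma$, for a tensor action of $\Gamma$.
\item If $O=\kk$ and $Z=\kk$, then $\C\simeq\D\boxtimes\KER_F$.
\end{enumerate}
In each case the tensor equivalence identifies $F$ with the forgetful functor to $\D$.
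\end{theorem}

\begin{proof}
If $O=\kk$, then $Q_\ad=Q$ by Lemma \ref{cocenter}. The induced algebra of $\Phi$ is $\un$, so $\Phi$ is an equivalence by Proposition \ref{dom}(4). This proves Assertions (1) and (3).

Assume that $Z=\kk$. Then $\pi:M\to Q_\ad$ is an isomorphism, and the target of $\Phi$ is $\D\boxtimes\Rep Q_\ad$. We show that the exact sequence of Theorem \ref{main} is central. Choose the basis $(h_j)$ so that it contains a basis of $O$. If $h_j\in O$, then $c(h_j,q_i)=\delta_{ij}1$ by \eqref{coef}. By \eqref{pia} and the injectivity of $\pi$, we get $a_{ij}=\delta_{ij}1$. So $F(\sigma_X)$ restricts to the flip $O\ot FX\to FX\ot O$.

Let $\iota:A'=O\to A=H$ be the inclusion, and let $\sigma'$ be the half-braiding attached to $\Phi$. The morphisms $(\id\ot\iota)\sigma'_X$ and $\sigma_X(\iota\ot\id)$ both correspond to $\eps\ot\id$ under \eqref{adj}, so they are equal. Hence $F(\sigma'_X)$ is the flip. The same is then true of the half-braiding of every object of $\bra{(A',\sigma')}$. Since $F$ is faithful, any morphism in $\C$ between two such objects commutes with their half-braidings. So the forgetful functor $\bra{(A',\sigma')}\to\comod O$ is fully faithful. It is essentially surjective, because every $O$-comodule is the kernel of a morphism $O^m\to O^n$. This proves Assertion (2).
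\end{proof}

\begin{corollary}
Let $K$ be a normal Hopf subalgebra of a finite dimensional Hopf algebra $E$, and let $Q=E/K^+E$. If $K$ and $Q^*$ have trivial Hopf centers, then $E\simeq K\ot Q$ as Hopf algebras.
\end{corollary}

\begin{proof}
By Example \ref{hopfex} and Theorem \ref{main}, $M$ is a Hopf subalgebra of $E$ which commutes with $K$ and is isomorphic to $Q$. The functor $\Phi$ is the restriction along the multiplication $K\ot M\to E$, which is a morphism of Hopf algebras. Since $\Phi$ is an equivalence, this morphism is bijective.
\end{proof}

For instance, Taft algebras are self-dual with center $\kk$, so every extension of one Taft algebra by another is their tensor product. The case of two copies of Sweedler's algebra appears in \cite{GV}.

\section{On the adjoint subcategories in an exact factorization}\label{exfac}

Let $\C$ and $\D$ be tensor subcategories of a finite tensor category $\B$. We write $\B=\C\bullet\D$, and speak of an \emph{exact factorization}, if the tensor product $\C\boxtimes\D\to\B$ is an equivalence of $\kk$-linear categories. Taking duals, we see that $\D\boxtimes\C\to\B$ is then an equivalence too.

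\begin{theorem}\label{factor}
Let $\B=\C\bullet\D$ be an exact factorization of a finite tensor category. Then the embedding $\C_\ad\boxtimes\D_\ad\to\B$ has the structure of a tensor functor. In particular, if $\C$ and $\D$ have trivial Hopf centers, then $\B\simeq\C\boxtimes\D$ as tensor categories.
\end{theorem}

\begin{remark}
For fusion categories the image of this embedding is $\B_\ad$ \cite[Proposition 3.25]{MPP}, so we always have $\B_\ad\simeq\C_\ad\boxtimes\D_\ad$. The last statement of the theorem is due, for fusion categories, to Etingof, Nikshych and Ostrik \cite{ENO}. Their results on twisted Deligne products also cover semisimple categories with infinitely many simple objects, which we do not consider.
\end{remark}

The proof uses two known facts about the center of a finite tensor category $\C$. First, the forgetful functor $\zz(\C)\to\C$ is dominant, and its right adjoint sends $Y$ to the end $I(Y)=\int_XX\ot Y\ot X^*$, with a suitable half-braiding (see \cite{S1}). Second, every tensor subcategory of $\zz(\C)$ is equal to its double M\"uger centralizer \cite[Section 4]{S2}.

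The end $I(Y)$ is the finite limit which equalizes the two actions of $\End(P)$ on $P\ot Y\ot P^*$, where $P$ is a projective generator of $\C$. In particular it is the same in $\C$ and in $\B$. We denote its projections by $p_X$. We put $L=I(\un)$, and we let $\alpha_X:L\ot X\to X$ be the morphism corresponding to $p_X:L\to X\ot X^*$.

\begin{lemma}\label{half}
The object $L$ has a half-braiding $\beta$ in $\B$ such that $(\id\ot p_\un)\beta_X=\alpha_X$ for all $X\in\C$.
\end{lemma}

\begin{proof}
For $W,W'\in\B$, let $\N(W,W')$ be the space of natural transformations $\theta_V:W\ot V\to W'\ot V$, for $V\in\B$, such that $\theta_{V\ot Y}=\theta_V\ot\id_Y$ for all $Y\in\D$. These are the morphisms of a monoidal category $\N$ with the same objects as $\B$, the tensor product of morphisms being horizontal composition. There is an obvious strict monoidal functor $\B\to\N$.

Since $\B\simeq\C\boxtimes\D$, restriction identifies $\N(W,W')$ with the space of all transformations $W\ot X\to W'\ot X$ natural in $X\in\C$. So $\alpha$ is an element of $\N(L,\un)$, and composition with $\alpha$ is a bijection $\Hom_\B(W,L)\to\N(W,\un)$. By duality, the maps
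$$\Hom_\B(W,W'\ot L)\longrightarrow\N(W,W')\longleftarrow\Hom_\B(W,L\ot W'),$$
given by composition with $\id\ot\alpha$ and $\alpha\ot\id$, are bijective. Hence there is a unique morphism $\beta_W:L\ot W\to W\ot L$ in $\B$ such that $(\id\ot\alpha)\beta_W=\alpha\ot\id$ in $\N$, and it is an isomorphism. By uniqueness, $\beta$ is natural and multiplicative. The stated formula is the component at $V=\un$ of the defining equation.
\end{proof}

\begin{lemma}\label{gen}
We have $\C_\ad=\bra{L}$.
\end{lemma}

\begin{proof}
Let $Y\in\C_\ad$ and $z\in Z_\C$. By Lemma \ref{hopf} and the dinaturality of $p$,
$$p_X\,z_{I(Y)}=\bigl((z_1)_X\ot\id\ot(S(z_2)_X)^*\bigr)p_X=\bigl((z_1S(z_2))_X\ot\id\ot\id\bigr)p_X=\eps(z)p_X.$$
So $I(Y)\in\C_\ad$, and in particular $\bra L\subset\C_\ad$.

For a tensor subcategory $\A\subset\C$, let $\zz_\A\subset\zz(\C)$ be its preimage under the forgetful functor. This functor is dominant, so $Y$ is a quotient of $I(Y)$. It is therefore enough to show that $\zz_{\C_\ad}\subset\zz_{\bra L}$. By the double centralizer property, it suffices to prove that an object $(W,c)\in\zz(\C)$ which centralizes $(L,\beta)$ centralizes all of $\zz_{\C_\ad}$.

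We first show that $W$ is a trivial object of $\C$. We may replace $W$ by $W\oplus\un$. We have $\beta_W=c_L^{-1}$, and $(p_\un\ot\id)c_L=\id\ot p_\un$ by naturality of $c$. By Lemma \ref{half}, $\alpha_W=p_\un\ot\id_W$. This means that $p_W$ factors through the coevaluation $\un\to W\ot W^*$, so its image has length at most one.

Write $\C$ as the category of modules over a finite dimensional algebra $B$. Then $\C\boxtimes\C^{\mathrm{op}}$ is the category of $B$-bimodules, and $\int_X\End_\kk(X)=B$. The exact faithful functor $X\boxtimes X'\mapsto X\ot X'^*$ sends the action map $B\to\End_\kk(W)$ to $p_W$. So the image of $B$ in $\End_\kk(W)$ is a simple bimodule, that is, a simple algebra. Hence $W$ is a direct sum of copies of one simple object, which must be $\un$.

Since $W$ is trivial, the matrix entries of $c_X:W\ot X\to X\ot W$ span a multiplicative subspace of $\End(\id_\C)$, as in the proof of Theorem \ref{main}. They belong to $Z_\C$, so $c_X$ is the flip for $X\in\C_\ad$. Any half-braiding evaluated at the trivial object $W$ is also the flip. Thus $(W,c)$ centralizes $\zz_{\C_\ad}$.
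\end{proof}

\begin{proof}[Proof of Theorem \ref{factor}]
Let $\zz\subset\zz(\B)$ be the tensor subcategory of the objects whose underlying object lies in $\C$. Let $\C'$ be the dominant image of the forgetful functor $\zz\to\C$. By Lemmas \ref{half} and \ref{gen}, $\C'$ contains $\C_\ad$. For $V\in\zz$, denote its half-braiding by $c_{V,-}$.

We claim that for $V,V'\in\zz$, for \emph{every} morphism $f:V\to V'$ in $\C$, and for $Y\in\D_\ad$,
\begin{equation}\label{nat}
c_{V',Y}\,(f\ot\id_Y)=(\id_Y\ot f)\,c_{V,Y}.
\end{equation}
Let $(f_j)$ be a basis of $\Hom_\C(V,V')$. For any $Y\in\D$, the exact factorization gives $\Hom_\B(Y\ot V,Y\ot V')=\End(Y)\ot\Hom_\C(V,V')$. So we can write uniquely
$$c_{V',Y}\,(f_j\ot\id_Y)\,c_{V,Y}^{-1}=\sum_i(z_{ij})_Y\ot f_i.$$
The $z_{ij}$ are natural in $Y\in\D$, and the half-braiding axiom gives
$$(z_{ij})_{Y\ot Y'}=\sum_l(z_{lj})_Y\ot(z_{il})_{Y'},\qquad(z_{ij})_\un=\delta_{ij}.$$
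Hence $z_{ij}\in Z_\D$, and $(z_{ij})_Y=\delta_{ij}\id_Y$ for $Y\in\D_\ad$. This proves \eqref{nat}.

By Proposition \ref{dom}(1), each $X\in\C'$ is the image of a morphism $V_0\to V_1$ in $\C$, with $V_0,V_1\in\zz$. By \eqref{nat} and the exactness of the tensor product, $c_{V_0,Y}$ and $c_{V_1,Y}$ induce an isomorphism $c_{X,Y}:X\ot Y\to Y\ot X$ for $Y\in\D_\ad$. Exactly as in the proof of Lemma \ref{center}, it is independent of the choices and natural in $X$. It is natural in $Y$, and it satisfies
$$c_{X,Y\ot Y'}=(\id\ot c_{X,Y'})(c_{X,Y}\ot\id),\qquad c_{X\ot X',Y}=(c_{X,Y}\ot\id)(\id\ot c_{X',Y}),$$
because these properties hold for objects of $\zz$ and pass to quotients. Therefore the isomorphisms
$$\id\ot c_{X',Y}\ot\id:(X\ot X')\ot(Y\ot Y')\longrightarrow(X\ot Y)\ot(X'\ot Y')$$
define a monoidal structure on the embedding $\C_\ad\boxtimes\D_\ad\to\B$.
\end{proof}

\end{document}
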